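\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{cap_{pos}(G)}

\title{Short Proofs for Multistationarity\\ of One-Dimensional Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin, Tang and Zhang that classifies the
bi-reaction networks admitting at least three positive steady states. Whenever
their criterion fails, a root of the steady-state equation equates a convex
function with a concave one. Whenever it holds, one explicit formula provides
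three steady states. We also give short proofs of their results on arrow diagrams
for arbitrary networks with one-dimensional stoichiometric subspaces. Only
elementary calculus is used.
\end{abstract}

\section{Introduction}\label{sec:intro}

A biochemical switch is modeled by a mass-action system with two stable positive
steady states in one compatibility class. If the class is one-dimensional, a third
steady state must lie between them. So one would like to read from the
stoichiometric coefficients whether a network can have two, or three, positive
steady states. Joshi and Shiu \cite{JS} decided multistationarity for networks with
one species or two reactions, and raised the following problem.

\begin{question}[{\cite[Question 6.1]{JS}}]\label{ques}
When the stoichiometric subspace is one-dimensional, is multistationarity
equivalent to the presence of both arrow diagrams $(\leftarrow,\rightarrow)$ and
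$(\rightarrow,\leftarrow)$ among the embedded one-species networks?
\end{question}

Lin, Tang and Zhang \cite{LTZ} studied this question and its analogue for three
steady states. Their classification of bi-reaction networks
\cite[Theorem 6.1]{LTZ} is proved through fifteen lemmas, which estimate a second
derivative at critical points and construct witnesses separately in three cases.
Our main purpose is to replace that proof. We treat the other theorems of
\cite{LTZ} as well, and prove the following statements from the definitions.
\begin{itemize}
\item[(1)] Both arrow diagrams are necessary for multistationarity if the number of
positive steady states is finite, and they are always sufficient
(Theorem~\ref{thm:two}).
\item[(2)] If that number is finite and can be at least three, then there are at
least three bi-arrow diagrams (Theorem~\ref{thm:ad}).
\item[(3)] The classification of \cite{LTZ} holds (Theorem~\ref{thm:main}). After
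a reduction to one variable, it follows from one upper bound
(Lemma~\ref{lm:upper}) and one witness (Lemma~\ref{lm:lower}).
\end{itemize}

The main simplification is Lemma~\ref{lm:upper}. Its convexity argument covers all
the negative cases at once, including those where the criterion fails by an
equality. We also observe that the finiteness hypothesis leaves no negative case
in part (d) of the classification.

Several ingredients come from earlier work. The reduction to one variable and the
sets $S_1,\dots,S_5$ are those of \cite{LTZ}, and Lemma~\ref{lm:upper} can be seen
as a global form of the Cauchy--Schwarz estimates made there. Feliu and Helmer
\cite{FH} count steady states of a related family by intersecting a convex graph
with a line. Our witness is a variant of the one used by Liang, Tang and Zhang
\cite[Section 4.1]{LiTZ} for multistability. The equation in one variable is also
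of the type covered by Descartes' rule of signs for circuits \cite{BD,BDF}, whose
optimal form is proved with Wronskians and shown to be sharp by Viro's method; we
need neither tool. In (1), sufficiency was proved in \cite{LTZ} under an extra
hypothesis, and without it by Pantea and Voitiuk \cite{PV} through inheritance
theorems. We keep the intermediate-value and rescaling idea of \cite{LTZ}, but let
the two points vary together with the rate constants.

Sections~\ref{sec:back} and~\ref{sec:dim1} fix the notation.
Sections~\ref{sec:two} and~\ref{sec:ad} prove (1) and (2).
Section~\ref{sec:bi} proves (3) and is independent of those two sections.
Section~\ref{sec:dis} contains closing comments.

\section{Background}\label{sec:back}

A \emph{network} $G$ on the species $X_1,\dots,X_s$ is a list of reactions
\[
\alpha_{1j}X_1+\dots+\alpha_{sj}X_s\ \xrightarrow{\ \kappa_j\ }\
\beta_{1j}X_1+\dots+\beta_{sj}X_s,\qquad j=1,\dots,m,
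\]
with non-negative integer coefficients and non-zero \emph{reaction vectors}
$v_j:=(\beta_{kj}-\alpha_{kj})_{k=1}^s$. For rate constants
$\kappa\in\R^m_{>0}$, mass-action kinetics gives the system
\[
\dot x=\sum_{j=1}^m\kappa_j\,x_1^{\alpha_{1j}}\cdots x_s^{\alpha_{sj}}\,v_j .
\]
A \emph{positive steady state} is a zero of the right-hand side in $\R^s_{>0}$.
The span of the $v_j$ is the \emph{stoichiometric subspace}, and its translates,
intersected with $\R^s_{\ge0}$, are the \emph{compatibility classes}. We write
$\cp$ for the supremum, over all $\kappa$ and all classes, of the number of
positive steady states in a class. The network \emph{admits multistationarity} if
$\cp\ge2$.

\section{Steady states of one-dimensional networks}\label{sec:dim1}

From now on, the stoichiometric subspace of $G$ is one-dimensional. Put
$\gamma:=v_1$ and write $v_j=\lambda_j\gamma$. Let $J_+$ and $J_-$ be the sets of
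indices $j$ with $\lambda_j>0$ and $\lambda_j<0$, so that $1\in J_+$. Define
\[
r_j:=|\lambda_j|\kappa_j\prod_{k=1}^s x_k^{\alpha_{kj}},\qquad
F:=\sum_{i\in J_+}r_i,\qquad B:=\sum_{j\in J_-}r_j .
\]
Then $\dot x=(F-B)\gamma$. If $J_-=\emptyset$, then $\cp=0$. Otherwise, the
positive steady states are the solutions of
\[
R:=F/B=1 ,
\]
and $\cp>0$, since $R$ can be multiplied by any positive constant by rescaling the
$\kappa_j$ with $j\in J_-$. The positive points of a class form an open segment,
possibly unbounded, of a line $x=x^0+z\gamma$. A prime denotes differentiation
with respect to $z$.

\section{Multistationarity}\label{sec:two}

\begin{definition}[\cite{JS}]
An \emph{embedded one-species network} of $G$ is obtained by keeping one species
$X_k$ and some of the reactions that change it. Suppose that exactly two reactant
coefficients occur in it. Its \emph{arrow diagram} is $(\leftarrow,\rightarrow)$ if
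the reactions with the smaller coefficient consume $X_k$ and those with the larger
one produce $X_k$. It is $(\rightarrow,\leftarrow)$ if these roles are exchanged.
\end{definition}

\begin{theorem}[{\cite[Theorems 4.3 and 4.7]{LTZ}, \cite{PV}}]\label{thm:two}
\leavevmode
\begin{itemize}
\item[(a)] If $2\le\cp<+\infty$, then both $(\leftarrow,\rightarrow)$ and
$(\rightarrow,\leftarrow)$ occur as arrow diagrams of embedded one-species
networks of $G$.
\item[(b)] If both diagrams occur, then $G$ admits multistationarity.
\end{itemize}
\end{theorem}

\begin{example}
The steady states in (b) may form a continuum. The network
\[
2X_1+X_2\to X_1,\qquad X_1+2X_2\to2X_1+3X_2,\qquad X_1+X_2\to0
\]
is presented in \cite[Example 4.6]{LTZ} as a counterexample to (b). However, for
$\kappa=(1,1,1)$ we have $\dot x_1=\dot x_2=x_1x_2(x_2-x_1-1)$, so the whole class
$x_2=x_1+1$ consists of steady states.
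\end{example}

\subsection{Proof of Theorem \ref{thm:two}}

For $i\in J_+$, $j\in J_-$ and $1\le k\le s$, put
\[
e_{kij}:=(\alpha_{ki}-\alpha_{kj})\gamma_k .
\]
Two reactions move $X_k$ in opposite directions exactly when $\gamma_k\ne0$, one of
them is in $J_+$, and the other is in $J_-$. In that case, $e_{kij}>0$ says that
the reaction producing $X_k$ has the larger reactant coefficient. Hence
$(\leftarrow,\rightarrow)$ occurs if and only if some $e_{kij}$ is positive, and
$(\rightarrow,\leftarrow)$ occurs if and only if some $e_{kij}$ is negative. Since
$r_j'=r_j\sum_k\alpha_{kj}\gamma_k/x_k$, we have
\begin{equation}\label{eq:R}
B^2R'=F'B-FB'=\sum_{i\in J_+}\sum_{j\in J_-}r_ir_j\sum_{k=1}^s\frac{e_{kij}}{x_k}.
\end{equation}

\begin{proof}[Proof of (a)]
Take a segment containing two steady states. By Rolle's theorem, $R'$ vanishes
somewhere on it. If the $e_{kij}$ do not take both signs, then \eqref{eq:R} forces
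all of them to be zero. So $R\equiv1$ on the segment, contrary to $\cp<+\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
Consider the continuous function $\Phi:=R(x+t\gamma)-R(x)$ on the convex set
\[
\{(\kappa,x,t)\mid \kappa\in\R^m_{>0},\ t>0,\ x\in\R^s_{>0},\
x+t\gamma\in\R^s_{>0}\}.
\]
Suppose $e_{kij}\ne0$. Take $x_k$ small and the other coordinates equal to $1$, so
that $\sum_n e_{nij}/x_n$ has the sign of $e_{kij}$. Next take
$\kappa_i=\kappa_j=1$ and the other rate constants small. By \eqref{eq:R}, $R'(x)$
has the sign of $e_{kij}$, and so does $\Phi$ for small $t$. Thus $\Phi$ takes both
signs, and it has a zero $(\kappa,x,t)$. After the rate constants indexed by $J_-$
are multiplied by $R(x)$, both $x$ and $x+t\gamma$ are steady states.
\end{proof}

\section{A condition forced by three positive steady states}\label{sec:ad}

As in \cite{LTZ}, a \emph{bi-arrow diagram} is a triple $(k,i,j)$ with
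$e_{kij}\ne0$, and $Ad(G)$ is the number of such triples.

\begin{theorem}[{\cite[Theorem 5.3]{LTZ}}]\label{thm:ad}
If $3\le\cp<+\infty$, then $Ad(G)\ge3$.
\end{theorem}

\begin{proof}
Assume $Ad(G)\le2$. By Theorem~\ref{thm:two}(a), there are exactly two non-zero
numbers, $e_{kij}>0>e_{\ell pq}$. On a segment containing three steady states,
$R'$ has two zeros. By \eqref{eq:R}, $R'=0$ is equivalent to
\[
\rho:=\frac{r_ir_j\,x_\ell}{r_pr_q\,x_k}=-\frac{e_{\ell pq}}{e_{kij}} .
\]
It suffices to show that $\rho$ is weakly monotone. Indeed, $R'$ then vanishes
between its two zeros, so the rational function $R$ is identically $1$ on the
segment, a contradiction.

If $(i,j)=(p,q)$, then $\rho=x_\ell/x_k$. This is a quotient of positive affine
functions, so it is monotone. Otherwise, put $a:=\alpha_{ki}-\alpha_{kj}$ and
$b:=\alpha_{\ell p}-\alpha_{\ell q}$. Up to positive constant factors on the
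segment, $r_i/r_j$ is $x_k^a$, $r_p/r_q$ is $x_\ell^b$, and $r_u/r_v$ is $1$ for
every other pair $(u,v)\in J_+\times J_-$. So $\rho$ is a positive multiple of
\[
\frac{x_\ell}{x_k}\ \text{ if } i\ne p,\ j\ne q;\qquad
\frac{x_\ell^{\,b+1}}{x_k^{\,a+1}}\ \text{ if } i=p;\qquad
\frac{x_k^{\,a-1}}{x_\ell^{\,b-1}}\ \text{ if } j=q .
\]
Since $a,b$ are integers with $a\gamma_k>0>b\gamma_\ell$, the functions
$x_k^{a\pm1}$ are non-decreasing and the functions $x_\ell^{b\pm1}$ are
non-increasing. Hence $\rho$ is monotone in each case.
\end{proof}

\section{Bi-reaction networks with three positive steady states}\label{sec:bi}

Let $m=2$, and put $\alpha_k:=\alpha_{k1}-\alpha_{k2}$ and $w_k:=|\alpha_k|$. Sort
the species into the sets
\begin{align*}
S_1&:=\{k\mid\alpha_k>0,\ \gamma_k>0\}, & S_2&:=\{k\mid\alpha_k<0,\ \gamma_k<0\},\\
S_4&:=\{k\mid\alpha_k<0,\ \gamma_k>0\}, & S_3&:=\{k\mid\alpha_k>0,\ \gamma_k<0\},
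\end{align*}
and $S_5:=\{k\mid\alpha_k\gamma_k=0\}$. For $i=1,\dots,4$, let
\[
A_i:=\sum_{k\in S_i}w_k,\qquad \mu_i:=\min_{k\in S_i}w_k ,
\]
where $A_i=0$ and $\mu_i=+\infty$ if $S_i$ is empty.

\begin{theorem}[{\cite[Theorem 6.1]{LTZ}}]\label{thm:main}
Let $G$ be a bi-reaction network with a one-dimensional stoichiometric subspace and
with $0<\cp<+\infty$. Consider the sets $S_1,S_2,S_3,S_4$.
\begin{itemize}
\item[(a)] If exactly one of them is non-empty, then $\cp<3$.
\item[(b)] If exactly two of them, $S_k$ and $S_\ell$, are non-empty, then
$\cp\ge3$ if and only if $\{k,\ell\}$ is $\{1,4\}$ or $\{2,3\}$, $A_k>\mu_\ell$,
and $A_\ell>\mu_k$.
\item[(c)] If exactly three of them are non-empty, then $\cp\ge3$ if and only if
$A_\ell>\mu_k$. Here $(k,\ell)$ is $(1,4)$, $(2,3)$, $(3,2)$ or $(4,1)$ when the
empty set is $S_3$, $S_4$, $S_1$ or $S_2$, respectively.
\item[(d)] If all four are non-empty, then $\cp\ge3$ if and only if at least one of
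$A_4>\mu_1$, $A_1>\mu_4$, $A_3>\mu_2$, $A_2>\mu_3$ holds. In fact, both sides of
this equivalence are always true.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{LTZ}, the pairs in (b) and (c) are described by signs. In (b), both
$\alpha_n$ and $\alpha_n\gamma_n$ must change sign as $n$ runs over the two sets.
In (c), $S_k$ differs from the other two non-empty sets in the sign of $\alpha_n$,
and $S_\ell$ differs from the other two in the sign of $\alpha_n\gamma_n$. These
descriptions give exactly the pairs listed above.

The hypothesis $\cp>0$ just means $\lambda_2<0$. It is implicit in \cite{LTZ},
where the logarithm of $-\lambda_2\kappa_2/\kappa_1$ is taken, and explicit in
\cite{LiTZ}. It cannot be dropped: for $\lambda_2>0$ there is no positive steady
state, whatever the numbers $A_i$ and $\mu_i$ are.
\end{remark}

\begin{example}
Take the following network from \cite[Example 6.2]{LTZ}:
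\[
2X_1+X_2\to3X_1+X_3,\qquad X_1+2X_2+2X_3\to3X_2+X_3 .
\]
Here $S_1=\{1\}$, $S_2=\{2\}$, $S_3=\emptyset$, $S_4=\{3\}$, and $A_4=2>1=\mu_1$,
so (c) applies. The proof of Lemma~\ref{lm:lower} produces the class
$x=(z,\,14-z,\,1+z)$ and the rate constants $\kappa=(54,1)$. The steady-state
equation is $54z=(1+z)^2(14-z)$. Its roots $2$ and $5\pm3\sqrt2$ all lie in
$(0,14)$.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}

We assume $0<\cp<+\infty$ throughout. Given real numbers $d_k$, put
\[
u_k(z):=\begin{cases}d_k+z,&k\in S_1\cup S_4,\\ d_k-z,&k\in S_2\cup S_3,\end{cases}
\qquad
h(z):=\frac{\prod_{k\in S_1\cup S_3}u_k^{w_k}}{\prod_{k\in S_2\cup S_4}u_k^{w_k}},
\]
and let $I$ be the open interval on which every $u_k$ is positive.

\begin{lemma}\label{lm:red}
For a positive integer $N$, we have $\cp\ge N$ if and only if, for some $d_k$ and
some $K>0$, the equation $h=K$ has at least $N$ solutions in $I$.
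\end{lemma}

\begin{proof}
The lines parallel to $\gamma$ are given by $x_k=|\gamma_k|u_k(z)$ for
$k\notin S_5$ and $x_k=d_k+\gamma_kz$ for $k\in S_5$, with arbitrary $d_k$. On the
positive part of such a line, $R=\frac{\kappa_1}{|\lambda_2|\kappa_2}\prod_k
x_k^{\alpha_k}$, and the factors with $k\in S_5$ are constant. So $R=1$ becomes
$h=K$, where $K$ can be given any positive value by the choice of $\kappa$. Thus
positive steady states give solutions in $I$. Conversely, $N$ solutions in $I$ give
$N$ positive steady states once the $d_k$ with $k\in S_5$ are taken large enough.
\end{proof}

\begin{lemma}\label{lm:upper}
If $S_3=\emptyset$ and $A_4\le\mu_1$, then $\cp\le2$.
\end{lemma}

\begin{proof}
Let $r:=\max\{A_4,1\}$, so that $A_4\le r\le\mu_1$. Taking $r$-th roots turns $h=K$
into $U=K^{1/r}V$, where
\[
U:=\prod_{k\in S_1}(d_k+z)^{w_k/r}\prod_{k\in S_2}(d_k-z)^{-w_k/r},\qquad
V:=\prod_{k\in S_4}(d_k+z)^{w_k/r}.
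\]
Since $w_k/r\ge1$ for $k\in S_1$, every factor of $U$ is positive, non-decreasing
and convex on $I$. These properties pass to products, because
$(fg)''=f''g+2f'g'+fg''$. So $U$ is convex. The function $V$ is a weighted
geometric mean of positive affine functions (or $V=1$, if $S_4=\emptyset$), so it
is concave.

Hence $U-K^{1/r}V$ is convex. A convex function with three zeros vanishes on the
interval between them, which is excluded by $\cp<+\infty$ and Lemma~\ref{lm:red}.
\end{proof}

\begin{lemma}\label{lm:lower}
Suppose that $A_4>\mu_1$, and that either \textup{(i)} $S_2\ne\emptyset$, or
\textup{(ii)} $S_2=S_3=\emptyset$ and $A_1>A_4$. Then $\cp\ge3$.
\end{lemma}

\begin{proof}
Put $z_0:=2\mu_1$ and $L:=z_0+(4\mu_1+2)(A_1+A_2)$. Take $d_k=0$ for one $k\in S_1$
with $w_k=\mu_1$. Take $d_k=L$ on the rest of $S_1$ and on $S_2$, $d_k=2L$ on
$S_3$, and $d_k=1$ on $S_4$. Then
\[
h(z)=\frac{z^{\mu_1}}{(1+z)^{A_4}}\cdot
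\frac{(L+z)^{A_1-\mu_1}(2L-z)^{A_3}}{(L-z)^{A_2}},
\]
with $I=(0,L)$ in case (i) and $I=(0,+\infty)$ in case (ii). In both cases, $h$
tends to $0$ at the left end of $I$ and to $+\infty$ at the right end. Since
$A_4\ge\mu_1+1$,
\[
\frac{h'(z_0)}{h(z_0)}
<\frac{\mu_1}{z_0}-\frac{A_4}{1+z_0}+\frac{A_1+A_2}{L-z_0}
\le\frac12-\frac{\mu_1+1}{2\mu_1+1}+\frac1{4\mu_1+2}=0 .
\]
So $h>h(z_0)$ just to the left of $z_0$, and $h<h(z_0)$ just to the right. By the
intermediate value theorem, $h$ takes the value $h(z_0)$ again on each side of
$z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First note that
\begin{equation}\label{eq:finite}
A_1\ne A_4\quad\text{or}\quad A_2\ne A_3 .
\end{equation}
Otherwise, taking every $d_k=1$ gives $h\equiv1$ near $z=0$, and $\cp=+\infty$.

Replacing $z$ by $-z$ exchanges $S_1$ with $S_3$ and $S_2$ with $S_4$. Replacing
$h$ by $1/h$ exchanges $S_1$ with $S_4$ and $S_2$ with $S_3$. Neither operation
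changes the possible numbers of solutions in Lemma~\ref{lm:red} or the statement of
the theorem. Using them, we can move any one of the four sets to any position.

(d) By \eqref{eq:finite} and symmetry, we may assume $A_4>A_1$. Then $A_4>\mu_1$,
and Lemma~\ref{lm:lower}(i) gives $\cp\ge3$.

In the other parts we may assume $S_3=\emptyset$.

(a) One of $S_1,S_4$ is empty, so $A_4\le\mu_1$ and Lemma~\ref{lm:upper} applies.

(c) The criterion is $A_4>\mu_1$. It is necessary by Lemma~\ref{lm:upper} and
sufficient by Lemma~\ref{lm:lower}(i).

(b) If one of $S_1,S_4$ is empty, then the criterion fails, and $\cp\le2$ as in
(a). Otherwise $S_2=S_3=\emptyset$. By \eqref{eq:finite}, after replacing $h$ by
$1/h$ if needed, we have $A_1>A_4$. Then $A_1>\mu_4$ holds automatically, and the
criterion is again $A_4>\mu_1$. It is necessary by Lemma~\ref{lm:upper} and
sufficient by Lemma~\ref{lm:lower}(ii).
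\end{proof}

\section{Discussion}\label{sec:dis}

The proof explains why the criterion compares a sum with a minimum. The inequality
$A_4\le\mu_1$ is what allows a single root to make the exponents on $S_4$ add up to
at most one while keeping each exponent on $S_1$ at least one. The first property
gives concavity and the second gives convexity. This argument only separates two
steady states from three. For larger numbers in bi-reaction networks, the sign
rules of \cite{BD,BDF} remain the natural tool. We have not addressed the question
in \cite{LTZ} of whether $N\le\cp<+\infty$ implies $Ad(G)\ge N$ for $N\ge4$.

\end{document}
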